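# An elementary proof of local well-posedness for NLS on products of spheres and tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Y. Zhang's local well-posedness theorem for nonlinear Schrödinger equations on products of spheres and tori. It uses no parametrix, oscillatory integral operators or decoupling. The proof also gives more. For quintic and higher powers, critical well-posedness holds on every such product. For the cubic equation on $\mathbb S^2\times\mathbb S^2$, the known threshold drops from $3/2$ to $5/4$.

## 1. Introduction

Let
$$M=\mathbb S^{d_1}\times\dots\times\mathbb S^{d_r},\qquad r\ge2,\quad d_i\ge1,$$
be a product of unit spheres, where $\mathbb S^1=\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $d=\dim M$ and let $r_2$ be the number of factors $\mathbb S^2$. For an integer $k\ge1$ consider
$$i\partial_tu+\Delta u=\pm|u|^{2k}u,\qquad u(0)=f\in H^s(M).\tag{NLS}$$
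The critical exponent is $s_c=\frac d2-\frac1k$.

### Previous results

Burq, Gérard and Tzvetkov [4] proved local well-posedness for $s>\frac d2-\frac1{2k}$ on every compact manifold. Better results come from multilinear estimates, introduced by Bourgain [2] on tori and in [5, 6] on spheres. Critical regularity was reached on tori in [11, 12, 16], on $\mathbb S^3$ in [9], and on $\mathbb S^2\times\mathbb T$ in [10]. Critical results for the cubic equation on certain products with $r\ge3$ follow from [7, 17].

The main theorem of Zhang [18, Theorem 1.2] gives local well-posedness in the following cases.

1. $s\ge s_c$, if $r_2\le1$ and $k\ge2$; or $r_2=2$ and $k\ge3$; or $r_2=3$ and $k\ge5$; or $r=2$, $d_1,d_2\ge4$ and $k\ge1$.
2. $s>s_c$, if $r_2=2$, $r\in\{2,3\}$ and $k=2$.
3. $s>\frac d2-\frac34$, if $r_2=1$, $r\le11$ and $k=1$.

The only proof we know is the one in [18]. It derives multilinear joint spectral projector bounds from Hörmander's parametrix and the oscillatory integral estimates of [6]. It combines these with Bourgain–Demeter decoupling [3] and a level set argument of Bourgain [1]. It concludes by referring to two separate well-posedness theories, in $U^p,V^p$ spaces and in $X^{s,b}$ spaces.

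### The result

Put $\sigma_M=\frac d2-\frac34$ if $\max_i d_i=2$, and $\sigma_M=\frac d2-1$ otherwise.

**Theorem.** *(NLS) is locally well-posed in $H^s(M)$ in each of the following cases.*

- **(A)** $k\ge2$ *and* $s\ge s_c$.
- **(B)** $k=1$ *and* $s>\sigma_M$.
- **(C)** $k=1$, $r=2$, $d_1,d_2\ge4$ *and* $s\ge s_c$.

*Precisely, each datum has a neighbourhood in $H^s$ on which solutions exist up to a common time $T>0$. They are unique in the space $X^s\subset C([0,T];H^s)$ of Section 6 and are Lipschitz functions of the data. Higher regularity persists. If $s$ is strictly above the stated threshold, $T$ depends only on the $H^s$ norm.*

Negative times follow by conjugation. Parts (A) and (C) contain Zhang's cases 1 and 2, and (B) contains case 3.

### What is new

The main contribution is the proof. Its only outside inputs are textbook facts about spherical harmonics, Dirichlet's approximation theorem and the divisor bound. It rests on two simplifications.

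- We apply a level set argument to $\sup_x|e^{it\Delta}g(x)|$. This turns a bilinear estimate *with a loss* into a scale-invariant one. Consequently we need neither decoupling nor estimates for three or more eigenfunctions, and $r_2$ plays no role.
- We obtain the bilinear eigenfunction estimate on a single sphere from Green's formula. Fubini's theorem then replaces the joint spectral projector estimates.

A single contraction argument, given in full, covers all cases.

To our knowledge, some of the conclusions are also new. These include (A) at $s=s_c$ when $r_2=k=2$, when $r_2=3$ and $k\le4$, and when $r_2\ge4$. Part (B) lowers the threshold recorded in [18, Table 1] from $\frac32$ to $\frac54$ on $\mathbb S^2\times\mathbb S^2$. On $\mathbb S^2\times\mathbb S^m$, $m\ge3$, it lowers the threshold from $s_c+\frac14$ to $s_c$.

## 2. Notation

Spheres, including the time circle $\mathbb T$, carry probability measure. The letters $L,N,R$ denote dyadic integers. Implicit constants may depend on $M$, $k$ and the exponents, including an arbitrarily small $\varepsilon>0$.

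On $\mathbb S^m$, $m\ge2$, let $\mathcal H_n$ be the space of spherical harmonics of degree $n\ge0$. On $\mathbb S^1$ let $\mathcal H_n=\mathbb Ce^{inx}$, $n\in\mathbb Z$. In both cases $-\Delta=n(n+m-1)$ on $\mathcal H_n$, and
$$\mathcal H_n\cdot\mathcal H_l\subset\bigoplus_{|j-n|\le|l|}\mathcal H_j.\tag{1}$$

On $M$ write $f=\sum_\xi f_\xi$ with $f_\xi\in\mathcal H_{\xi_1}\otimes\dots\otimes\mathcal H_{\xi_r}$. The corresponding eigenvalue of $-\Delta$ is $\mu(\xi)=\sum_i\xi_i(\xi_i+d_i-1)$. Let $P_{\le N}$ be the orthogonal projection onto the frequencies with $\max_i|\xi_i|\le N$. Put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq 2$, and $P_{>N}=1-P_{\le N}$. We use the norm $\|f\|_{H^s}^2=\sum_NN^{2s}\|P_Nf\|_2^2$.

Define the normalised Weyl sum
$$W_N(t)=\frac1N\sup_{\theta,J}\Big|\sum_{n\in J}e^{i(\theta n-tn^2)}\Big|\le1,$$
where $\theta\in\mathbb R$ and $J$ is a set of at most $N$ consecutive integers.

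We use the $TT^*$ argument in the following form. Let $(t,z)\mapsto e_{t,z}$ be a continuous map into a Hilbert space, where $t\in\mathbb T$ and $z$ ranges over a compact metric space. Suppose that $\|g\|\le1$ and
$$h(t)=\sup_z|\langle g,e_{t,z}\rangle|,\qquad|\langle e_{t,z},e_{t',z'}\rangle|\lesssim w(t-t').$$
We then say that $h$ is *controlled by* $w$. In this situation, for bounded $\varphi\ge0$,
$$\Big(\int\varphi h\Big)^2\lesssim\int(w*\varphi)\,\varphi,\qquad\text{and hence}\qquad\|h\|_2^2\lesssim\|w\|_1.\tag{2}$$
Indeed, by monotone convergence we may take the supremum over a finite set. Then $h(t)=\langle g,c(t)e_{t,z(t)}\rangle$ with $z(t)$ and $c(t)$ measurable and $|c(t)|=1$. Integrate against $\varphi$ and apply Cauchy–Schwarz. For the second bound take $\varphi=h$.

## 3. Two lemmas on spherical harmonics

Let $m\ge2$ and $\alpha=\frac{m-1}2$. We recall classical facts from [14, Ch. IV] and [15, §4.7 and (7.33.6)]. The projection onto $\mathcal H_n$ has kernel $Z_n(x,x')=\frac{n+\alpha}\alpha C_n^\alpha(\cos\theta)$, where $\theta$ is the angle between $x$ and $x'$. Moreover,
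$$\sum_nC_n^\alpha(\cos\theta)\zeta^n=(1-\zeta e^{i\theta})^{-\alpha}(1-\zeta e^{-i\theta})^{-\alpha},\tag{3}$$
$$|Z_n(x,x')|\lesssim N^{m-1}(1+N\sin\theta)^{-\alpha}\qquad(n\le N).\tag{4}$$

A version of the first lemma, with smooth cutoffs, is in [17].

**Lemma 1.** *On a product of $r\ge1$ spheres of total dimension $d$, the kernel of $e^{it\Delta}P_{\le N}$ is $O(N^dW_N(t)^r)$.*

*Proof.* The kernel is a product, so it suffices to treat one factor $\mathbb S^m$. The case $m=1$ is immediate. For $m\ge2$ put
$$a_j=\binom{j+\alpha-1}{j}\sim(1+j)^{\alpha-1},\qquad b_j=\Big(j+\frac\alpha2\Big)a_j.$$
The sequence $b_j$ is increasing and $b_N\lesssim N^\alpha$. By (3) and symmetry,
$$Z_n=\frac2\alpha\sum_{l=0}^na_l\,b_{n-l}\cos((n-2l)\theta).$$
Insert this into $\sum_{n\le N}e^{-itn(n+m-1)}Z_n$. For fixed $l$, summation by parts bounds the sum over $n$ by $Ca_lN^{\alpha+1}W_N(t)$. Finally $\sum_{l\le N}a_l\lesssim N^\alpha$ and $2\alpha+1=m$. ∎

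The next estimate is due to Burq, Gérard and Tzvetkov [5, 6]. We keep their use of Hölder's inequality on slices, but replace their parametrix by an orthogonality relation that is classical for associated Legendre functions. See [7] for a representation-theoretic approach, which also removes the logarithm.

**Lemma 2.** *Let $f\in\mathcal H_n$ and $g\in\mathcal H_l$ on $\mathbb S^m$, $m\ge2$, with $l\le N$ and $n$ arbitrary. Then*
$$\|fg\|_2^2\lesssim\kappa_m\|f\|_2^2\|g\|_2^2,\qquad\kappa_2=N^{1/2},\quad\kappa_3=N\log2N,\quad\kappa_m=N^{m-2}\ \ (m\ge4).$$

*Proof.* We may assume that $n\ge1$ and $\|f\|_2=\|g\|_2=1$. Put $\nu=n(n+m-1)$. The rotation fields $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ preserve $\mathcal H_n$, and $\Delta=\sum_{i<j}\Omega_{ij}^2$. Hence $f=-\nu^{-1}\sum_{i<j}\Omega_{ij}^2f$. By symmetry it suffices to bound $Fg$, where $F=\nu^{-1}\Omega_{12}^2f$.

Write $x=(\rho\cos\phi,\rho\sin\phi,z)$, with $z$ in the unit ball of $\mathbb R^{m-1}$ and $\rho=\sqrt{1-|z|^2}$. The measure is a constant multiple of $d\phi\,dz$, and $\Omega_{12}=\partial_\phi$ has length $\rho$. Therefore
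$$\|F/\rho\|_2\le\nu^{-1}\|\nabla\Omega_{12}f\|_2=\nu^{-1/2}\|\Omega_{12}f\|_2\le1.$$

Expand $F=\sum_{j\ne0}F_j(z)e^{ij\phi}$. Each term lies in $\mathcal H_n$, so
$$(\Delta+\nu)F_j=j^2\rho^{-2}F_j\qquad\text{on }\{\rho>0\}.$$
Each $F_j$ is $\rho^{|j|}$ times a polynomial, and so is Lipschitz on the sphere. Green's formula on $\{\rho>\varepsilon\}$ therefore has boundary terms of size $O(\varepsilon)$. Letting $\varepsilon\to0$ gives $\int F_j\overline{F_{j'}}\rho^{-2}dz=0$ whenever $j^2\ne j'^2$. Thus, for every $\phi$,
$$\int|F(\phi,z)|^2\rho^{-2}dz\le2\sum_j\int|F_j|^2\rho^{-2}dz\lesssim\|F/\rho\|_2^2\le1.$$
It follows that $\|Fg\|_2\lesssim\|h\|_2$, where $h(\phi)=\sup_z|\rho g(\phi,z)|$.

Now $\rho g(x)=\langle g,\rho Z_l(x,\cdot)\rangle$, and two such vectors have inner product $\rho\rho'Z_l(x,x')$. Suppose that $\rho\ge\rho'$. The unit vector $(-\sin\phi',\cos\phi',0)$ is orthogonal to $x'$, so $\sin\theta\ge\rho|\sin(\phi-\phi')|$. With $\alpha'=\min(\alpha,2)$, (4) gives
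$$\rho\rho'|Z_l(x,x')|\lesssim\frac{N^{m-1}\rho^2}{(1+N\rho|\sin(\phi-\phi')|)^{\alpha'}}\le\frac{N^{m-1}}{(1+N|\sin(\phi-\phi')|)^{\alpha'}}.$$
The right side has integral $O(\kappa_m)$ in $\phi$. By (2), $\|h\|_2^2\lesssim\kappa_m$. ∎

## 4. Two arithmetic lemmas

The first is standard; compare [2].

**Lemma 3.** *For integers $b_1,b_2,c$, the equation $x^2+y^2+b_1x+b_2y=c$ has $O(N^\varepsilon)$ integer solutions in any square of side $O(N)$.*

*Proof.* After a translation, $|x|,|y|\lesssim N$. We may assume there are three solutions. They lie on a circle, so they are not collinear. Subtracting their equations and using Cramer's rule gives $b_1,b_2=O(N^3)$. Hence $(2x+b_1)^2+(2y+b_2)^2$ equals a fixed integer of size $O(N^6)$. By the divisor bound, this integer has $O(N^\varepsilon)$ representations as a sum of two squares. ∎

The second lemma is the main tool. Its proof is a condensed form of Bourgain's level set method [1].

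**Lemma 4.** *Let $h$ be controlled by $W_N^2$.*

*(a) If $4<p\le\infty$, then $\|h\|_p\lesssim N^{-2/p}$.*

*(b) If $0\le h_0\le h$ and $\|h_0\|_2\lesssim_\varepsilon N^{-3/4+\varepsilon}$ for every $\varepsilon>0$, then $\|h_0\|_p\lesssim N^{-2/p}$ for every $p>3$.*

*Proof.* Since $W_N\le1$, we have $h\lesssim1$. So we may assume that $p<\infty$ and that $N$ is large. We use the variable $\tau=t/2\pi\in\mathbb R/\mathbb Z$, and write $\|\tau\|$ for the distance to $\mathbb Z$.

*Step 1: Weyl's inequality.* Squaring and summing geometric series gives
$$N^2W_N^2\lesssim N+\sum_{j=1}^{2N}\min(N,\|j\tau\|^{-1}).$$
By Dirichlet's theorem, $\tau=a/q+\beta$ with $(a,q)=1$, $q\le4N$ and $|\beta|\le1/(4Nq)$.

If $q\nmid j$, then $\|j\tau\|\ge\frac12\|ja/q\|$. These terms contribute $\lesssim(N/q+1)q\log2q\lesssim N\log N$. If $q\mid j$, then $\|j\tau\|=j|\beta|$. These terms contribute at most $q^{-1}\int_0^{2N}\min(N,|y\beta|^{-1})\,dy$. Hence
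$$W_N^2\lesssim\frac{\log N}N+\frac{\omega(N^2\beta)}q,\qquad\omega(y)=\frac{\log(e+|y|)}{e+|y|}.\tag{5}$$

*Step 2: level sets.* Fix small $\varepsilon,\delta>0$ and put $\lambda_0=N^{-1/2+\varepsilon}$. We claim that $E=\{h>\lambda\}$ satisfies
$$|E|\lesssim N^{-2}\lambda^{-3-\delta}\qquad(\lambda_0\le\lambda\lesssim1).\tag{6}$$
Let $Q=C_1\lambda^{-2}\ge2$, where $C_1$ is a large constant. Define
$$\psi(\beta)=\omega(N^2\beta)\mathbf 1_{\{N^2|\beta|\le Q^2\}},\qquad G(\tau)=\sum_{q\le Q}\frac1q\sum_{a\in\mathbb Z}\psi(\tau-a/q).$$
By (5), $W_N^2\lesssim N^{-1}\log N+Q^{-1}+G$. So (2), with $\varphi=\mathbf 1_E$, gives
$$\lambda^2|E|^2\lesssim\Big(\frac{\log N}N+\frac1Q\Big)|E|^2+\sum_{n\in\mathbb Z}|\widehat G(n)|\,|\widehat{\mathbf 1_E}(n)|^2.\tag{7}$$
The function $\psi$ has integral $O(N^{-2}\log^2Q)$ and total variation $O(1)$. Therefore
$$\widehat G(n)=\widehat\psi(n)\,\#\{q\le Q:q\mid n\},\qquad|\widehat\psi(n)|\lesssim\frac{\log^2Q}{N^2+|n|}.$$
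Fix $C_1$ so large that the term $1/Q$ in (7) is absorbed by the left side. Since $Q\lesssim N^{1-2\varepsilon}$, we have $\widehat G(0)\lesssim N^{-1}$. For large $N$, the term $n=0$ and the term $N^{-1}\log N$ are therefore absorbed too.

For $n\ne0$, expand the cube of the divisor count. Writing $\ell=\operatorname{lcm}(q_1,q_2,q_3)$, we get
$$\sum_{n\ne0}|\widehat G(n)|^3\lesssim\sum_{q_1,q_2,q_3\le Q}\ \sum_{j\ge1}\frac{\log^6Q}{(N^2+j\ell)^3}\lesssim\frac{\log^6Q}{N^4}\sum_{q_1,q_2,q_3\le Q}\frac1\ell\lesssim\frac{Q^\delta}{N^4}.$$
The last step holds because, by the divisor bound, each $\ell\le Q^3$ arises from $O(Q^{\delta/2})$ triples. Also $\sum_n|\widehat{\mathbf 1_E}(n)|^3\le|E|^2$. Hölder's inequality in (7) now gives
$$\lambda^2|E|^2\lesssim Q^{\delta/3}N^{-4/3}|E|^{4/3},$$
which is (6).

*Step 3: conclusion.* Let $p>3$ and $\delta<p-3$. Summing (6) dyadically gives $\int_{\{h>\lambda_0\}}h^p\lesssim N^{-2}$. In (a), the set $\{h\le\lambda_0\}$ contributes at most $\lambda_0^p$. In (b), it contributes at most
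$$\lambda_0^{p-2}\|h_0\|_2^2\lesssim N^{-(p+1)/2+p\varepsilon}.$$
In each case this is $O(N^{-2})$ for small $\varepsilon$. ∎

## 5. Estimates for free solutions

For $N\le L$ put $\gamma=\gamma(L,N)=\max(N/L,1/N)$. Time norms in this section are taken over $\mathbb T$.

**Proposition 5.** *Let $u=e^{it\Delta}f$ and $v=e^{it\Delta}g$, where $\|f\|_2,\|g\|_2\le1$ and $g=P_{\le N}g$. Then:*

*(a) $\|v\|_{L^q_tL^\infty_x}\lesssim N^{d/2-2/q}$ for $4<q\le\infty$.*

*(b) $\|uv\|_{L^2_{t,x}}\lesssim N^{\sigma_M+\varepsilon}$.*

*(c) $\|uv\|_{L^p_tL^2_x}\lesssim N^{d/2-2/p}$ for $p>3$.*

*(d) If $r=2$, $d_1,d_2\ge4$ and $f=P_Lf$ with $L\ge N$, then $\|uv\|_{L^2_{t,x}}\lesssim\gamma^{1/16}N^{d/2-1}$.*

*Proof.* **(a)** The value $v(t,x)$ is a linear functional of $g$. The inner product of two such functionals is a value of the kernel of $e^{i(t-t')\Delta}P_{\le N}$. By Lemma 1,
$$h(t)=N^{-d/2}\|v(t)\|_\infty\quad\text{is controlled by}\quad W_N^r\le W_N^2.\tag{8}$$
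Apply Lemma 4(a).

**(b)** If $M=\mathbb T^d$, we count as in [2]. Fix the space frequency $\xi+\eta$ and the time frequency $\mu(\xi)+\mu(\eta)$ of a term of $uv$, where $\eta$ is the frequency of $g$. After also fixing $\eta_3,\dots,\eta_d$, Lemma 3 leaves $O(N^\varepsilon)$ choices of $(\eta_1,\eta_2)$. Plancherel and Cauchy–Schwarz give $\|uv\|_2^2\lesssim N^{d-2+\varepsilon}$.

Otherwise write $M=\mathbb S^m_x\times M'_y$ with $m=\max_id_i\ge2$. Decompose $f=\sum_nf_n$ and $g=\sum_{l\le N}g_l$ according to the degree in $x$. By (1), the contributions to $uv$ of successive blocks of $N$ values of $n$ are almost orthogonal. We may therefore assume that $n$ lies in one block. Put
$$F(x)^2=\sum_n\|f_n(x,\cdot)\|_{L^2_y}^2,\qquad G(x)^2=\sum_l\|g_l(x,\cdot)\|_{L^2_y}^2.$$
We claim that, for each fixed $x$,
$$\|u\|_{L^4_tL^2_y}\lesssim N^\varepsilon F(x),\qquad\|v\|_{L^4_tL^\infty_y}\lesssim N^{(d-m)/2+\varepsilon}G(x).\tag{9}$$

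Since the flow on $M'$ is unitary, $\|u(t,x,\cdot)\|_{L^2_y}^2$ is the $L^2(M'\times M')$ norm of
$$\sum_{n,n'}e^{-it[n(n+m-1)+n'(n'+m-1)]}f_n(x,\cdot)\otimes f_{n'}(x,\cdot).$$
By Lemma 3, each time frequency occurs $O(N^\varepsilon)$ times. Plancherel in $t$ gives the first bound in (9).

For the second, regard $v(t,x,y)$ as a linear functional of the vector $(g_l(x,\cdot))_{l\le N}$, whose norm is $G(x)$. The inner product of two such functionals is $\sum_{l\le N}e^{-i(t-t')l(l+m-1)}$ times the kernel of Lemma 1 on $M'$. This is $O(N^{1+d-m}W_N(t-t')^2)$. Lemma 4(a), with $p$ slightly larger than $4$, gives the bound.

By (9), Hölder's inequality and Lemma 2,
$$\|uv\|_2^2\lesssim N^{d-m+4\varepsilon}\sum_{n,l}\iint\|f_n(\cdot,y)\,g_l(\cdot,y')\|_{L^2(\mathbb S^m)}^2\,dy\,dy'\lesssim N^{d-m+4\varepsilon}\kappa_m.$$
This proves (b).

**(c)** The function $h_0(t)=N^{-d/2}\|u(t)v(t)\|_2$ is at most the function $h$ in (8). By (b), $\|h_0\|_2\lesssim N^{-3/4+\varepsilon}$. Apply Lemma 4(b).

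**(d)** We localise as in [9, 11]. By (1), we may assume that the spectrum $S$ of $f$ lies in a square of side $N$. The time frequencies of $v$ are $O(N^2)$. By orthogonality in $t$, we may also assume that $\mu(S)$ lies in an interval of length $N^2$.

If $L\ge2$, each $\xi\in S$ has a coordinate larger than $L/2$. With the other coordinate fixed, the values of $\mu$ are $L$-separated. Thus
$$\#S\lesssim N(1+N^2/L)\lesssim\gamma N^2,$$
and this is trivial if $L=1$.

Let $\sum_{\xi\in S}|a_\xi|^2\le1$. The function $h(t)=N^{-1}|\sum_{\xi\in S}a_\xi e^{-it\mu(\xi)}|$ is controlled by $W_N^2$: use the vectors $N^{-1}(e^{it\mu(\xi)})_\xi$, indexed by the whole square. Lemma 3 gives $\|h\|_2\lesssim N^{-1+\varepsilon}$, so $\int h^{7/2}\lesssim N^{-2}$ by Lemma 4(b). Also $h\lesssim\gamma^{1/2}$ by Cauchy–Schwarz. Hence $\int h^4\lesssim\gamma^{1/4}N^{-2}$. For an arbitrary subset of a square of side $N$, the same bound holds without the factor $\gamma^{1/4}$.

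Apply these two bounds to $u$ and $v$ at each point of $M$, and then integrate over $M$:
$$\|uv\|_2^2\lesssim\gamma^{1/8}N^2\sum_{\xi,\eta}\|f_\xi g_\eta\|_2^2.$$
Finally, apply Lemma 2 on each sphere in turn:
$$\|f_\xi g_\eta\|_2^2\lesssim N^{d_1-2}\iiint|f_\xi(x,y)g_\eta(x',y)|^2\,dy\,dx\,dx'\lesssim N^{d-4}\|f_\xi\|_2^2\|g_\eta\|_2^2.$$
Summing over $\xi$ and $\eta$ proves (d). ∎

## 6. Proof of the Theorem

This section follows the method of [8, 9, 11, 13]. We prove the few facts that we need.

Put $\sigma=s_c$ in cases (A) and (C). In case (B), fix $\sigma\in(\sigma_M,s)$. In all cases $0<\sigma\le s$. Let $I=[0,T]$ with $T\le1$. No constant below depends on $T$.

For right-continuous $u:I\to L^2(M)$, put $\tilde u(t)=e^{-it\Delta}u(t)$ and
$$\|u\|_V=\sup_t\|u(t)\|_2+\sup_{t_0<\dots<t_J}\Big(\sum_j\|\tilde u(t_j)-\tilde u(t_{j-1})\|_2^2\Big)^{1/2}.$$
Let $X^s$ be the Banach space of those $u$ for which every $P_Nu$ is continuous and
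$$\|u\|_{X^s}^2=\sum_NN^{2s}\|P_Nu\|_V^2<\infty.$$
Then $X^s\subset C(I;H^s)$ and $\|e^{it\Delta}f\|_{X^s}=\|f\|_{H^s}$.

The Duhamel integral $\mathcal IF(t)=\int_0^te^{i(t-t')\Delta}F(t')\,dt'$ satisfies
$$\|\mathcal IF\|_{X^s}\lesssim\|F\|_{L^1_tH^s},\qquad\|P_N\mathcal IF\|_V\lesssim\sup_{v=P_Nv,\ \|v\|_V\le1}\Big|\iint F\bar v\Big|.\tag{10}$$
The first bound is Minkowski's inequality. For the second, $\ell^2$ duality writes each square sum of increments as $\iint F\bar v$, where
$$v=\sum_j\mathbf 1_{[t_{j-1},t_j)}e^{it\Delta}P_N\phi_j,\qquad\sum_j\|\phi_j\|_2^2\le1.$$
Such a function has $\|v\|_V\le3$. The supremum norm is the case of one increment.

### Transfer to $V$

**Lemma 6.** *Let $u=P_Lu$ and $v=P_Nv$, with $N\le L$ and $\|u\|_V,\|v\|_V\le1$. Then the bounds (a) and (c) of Proposition 5 hold on $I$. In cases (B) and (C) there is also $\delta>0$ such that*
$$\|uv\|_{L^2_{t,x}}\lesssim\gamma^\delta N^\sigma.\tag{11}$$

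*Proof.* Fix $n\ge0$. Starting from $t_0=0$, let $t_{j+1}$ be the infimum of the times $t>t_j$ with $\|\tilde u(t)-\tilde u(t_j)\|_2>2^{-n}$. By right-continuity each increment is at least $2^{-n}$, so the process stops after at most $4^n$ steps. Freezing $\tilde u$ between these times approximates it uniformly within $2^{-n}$.

Taking differences of successive approximations gives $u=\sum_{n\ge0}u^{(n)}$. Here $u^{(n)}=P_Lu^{(n)}$ is a free solution of norm $O(2^{-n})$ on each of $O(4^n)$ intervals partitioning $I$. Decompose $v$ in the same way.

It therefore suffices to treat piecewise free solutions $u,v$ of norm at most $1$, with $A$ and $B$ pieces, allowing a loss $(AB)^\theta$ with $\theta<\frac12$. For (a) and (c), sum $q$-th or $p$-th powers over the at most $AB$ common pieces. This gives $\theta=1/q$ and $\theta=1/p$.

For free solutions, (11) holds with some exponent $\delta_0>0$. In case (C) this is Proposition 5(d). In case (B) it follows from Proposition 5(b), since $\gamma\ge1/N$. Taking the two solutions equal gives $\|e^{it\Delta}P_Lf\|_{L^4_{t,x}}\lesssim L^{\sigma/2}\|f\|_2$. For piecewise free solutions we thus have
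$$\|uv\|_2\lesssim\min\Big\{(AB)^{1/2}\gamma^{\delta_0}N^\sigma,\ (AB)^{1/4}(LN)^{\sigma/2},\ N^{d/2}\Big\},$$
where the third bound comes from $\|v\|_\infty\lesssim N^{d/2}$.

Use the second bound if $\gamma=N/L$ and the third if $\gamma=1/N$. Either way, $\|uv\|_2\lesssim(AB)^{1/4}\gamma^{-C}N^\sigma$. A geometric mean with the first bound gives
$$\|uv\|_2\lesssim(AB)^{1/2-\varepsilon/4}\gamma^{(1-\varepsilon)\delta_0-C\varepsilon}N^\sigma,$$
which suffices for small $\varepsilon$. ∎

### The nonlinear estimate

Write $\mathcal N(u_1,\dots,u_{2k+1})=\mathcal I(u_1\bar u_2u_3\cdots u_{2k+1})$.

**Lemma 7.** *For $s\ge\sigma$,*
$$\|\mathcal N(u_1,\dots,u_{2k+1})\|_{X^s}\lesssim\sum_i\|u_i\|_{X^s}\prod_{j\ne i}\|u_j\|_{X^\sigma}.$$

*Proof.* Let $w_j=P_{N_j}w_j$ and $\|w_j\|_V\le1$, where $N_1\ge\dots\ge N_{2k+2}$. We claim that, for some $\delta>0$,
$$\iint\prod_j|w_j|\lesssim\Gamma\prod_{j\ge3}N_j^\sigma,\qquad
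\Gamma=\begin{cases}\gamma(N_1,N_3)^\delta\gamma(N_2,N_4)^\delta,&k=1,\\ \prod_{j\ge4}(N_j/N_3)^\delta,&k\ge2.\end{cases}\tag{12}$$
For $k=1$, apply (11) to $w_1w_3$ and $w_2w_4$. For $k\ge2$, put
$$\frac2q=\frac1k-\delta,\qquad\frac2p=\frac1k+(2k-1)\delta.$$
Then $\frac1p+\frac{2k-1}q=1$, and for small $\delta$ we have $q>4$ and $p>3$. Bound the integral by
$$\|w_1w_3\|_{L^p_tL^2_x}\,\|w_2\|_{L^\infty_tL^2_x}\prod_{j\ge4}\|w_j\|_{L^q_tL^\infty_x}$$
and use Lemma 6. This proves (12).

For nonnegative sequences $c_j$ we have, uniformly in $N_1$ and $N_2$,
$$\sum_{N_3,\dots,N_{2k+2}}\Gamma\prod_{j\ge3}c_j(N_j)\lesssim\prod_{j\ge3}\|c_j\|_{\ell^2},\tag{13}$$
where the sum respects the ordering. For $k=1$ this follows from $\sum_{N\le L}\gamma(L,N)^\delta\lesssim1$. For $k\ge2$, sum the geometric series in $N_j$ for $j\ge5$, and apply Schur's test in $N_3,N_4$.

Taking all $w_j$ equal in (12) gives $\|P_Nu\|_{L^{2k+2}_{t,x}}\lesssim N^{k\sigma/(k+1)}\|P_Nu\|_V$. So for $u\in X^\sigma$, the series $\sum_NP_Nu$ converges absolutely in $L^{2k+2}_{t,x}$. The product in $\mathcal N$ is therefore integrable and may be expanded dyadically. By (10), it suffices to bound
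$$\sum_{L_0,\dots,L_{2k+1}}L_0^s\,c_0(L_0)\Big|\iint\overline{v_{L_0}}\;P_{L_1}u_1\,\overline{P_{L_2}u_2}\cdots P_{L_{2k+1}}u_{2k+1}\Big|,$$
where $c_0\ge0$, $\|c_0\|_{\ell^2}\le1$, $v_L=P_Lv_L$ and $\|v_L\|_V\le1$.

Fix one of the finitely many orderings of the $L_j$, and call the ordered frequencies $N_1\ge\dots\ge N_{2k+2}$. By (1), only terms with $N_1\sim N_2$ are nonzero. Let $L_i$ be the largest of $L_1,\dots,L_{2k+1}$, so that $L_0\lesssim L_i\sim N_1\sim N_2$. Put
$$c_i(L)=L^s\|P_Lu_i\|_V,\qquad c_j(L)=L^\sigma\|P_Lu_j\|_V\quad(j\ne0,i).$$
Since $s\ge\sigma$,
$$\Big(\frac{L_0}{L_i}\Big)^s\prod_{j\ne0,i}L_j^{-\sigma}\lesssim L_0^{2\sigma}\prod_{j\ge1}N_j^{-\sigma}\lesssim\prod_{j\ge3}N_j^{-\sigma}.$$
By (12), each term is therefore $O(\Gamma\prod_{j\geq 0}c_j(L_j))$. Sum over $N_3,\dots,N_{2k+2}$ by (13), and over $N_1\sim N_2$ by Cauchy–Schwarz. ∎

### The contraction

Write $\mathcal N(u)=\mathcal N(u,\dots,u)$. We must solve $u=e^{it\Delta}f\mp i\mathcal N(u)$. For $0<\eta\le A$ let
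$$\mathcal B=\{u\in X^\sigma:\|u\|_{X^\sigma}\le2A,\ \|P_{>R}u\|_{X^\sigma}\le2\eta\}.$$
Split each argument of $\mathcal N$ into its low part $P_{\le R}$ and its high part $P_{>R}$. There are two kinds of terms.

- Suppose all factors except possibly the $i$-th are low. Multiplication by a smooth function is bounded on $H^s$. So the first bound in (10) gives $X^s$ norm at most $C_RT\|u_i\|_{X^s}\prod_{j\ne i}\|u_j\|_{X^\sigma}$.
- Suppose at least two factors are high. Apply Lemma 7. Whichever factor is singled out, another high factor remains.

Put $\theta=C\eta A^{2k-1}+C_RTA^{2k}$. For $u,v\in\mathcal B$ we obtain
$$\|\mathcal N(u)\|_{X^\sigma}\le C\eta^2A^{2k-1}+C_RTA^{2k+1},\qquad\|\mathcal N(u)-\mathcal N(v)\|_{X^\sigma}\le\theta\|u-v\|_{X^\sigma}.\tag{14}$$
If also $u,v\in X^s$, the same splitting gives
$$\begin{aligned}\|\mathcal N(u)\|_{X^s}&\le\theta\|u\|_{X^s},\\ \|\mathcal N(u)-\mathcal N(v)\|_{X^s}&\le\theta\|u-v\|_{X^s}+C_{A,R}\big(\|u\|_{X^s}+\|v\|_{X^s}\big)\|u-v\|_{X^\sigma}.\end{aligned}\tag{15}$$

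*Existence and Lipschitz dependence.* Given $A$, choose $\eta$ small. Then, for any $R$, choose $T$ small. We can thus arrange that $\theta\le\frac12$ and that the first bound in (14) is at most $\eta$. Suppose that
$$\|f\|_{H^\sigma}\le A,\qquad\|P_{>R}f\|_{H^\sigma}\le\eta.\tag{16}$$
Then $u\mapsto e^{it\Delta}f\mp i\mathcal N(u)$ is a contraction of $\mathcal B$, and its fixed point is a Lipschitz function of $f\in H^\sigma$.

If $f\in H^s$, the first bound in (15) shows that the Picard iterates have $X^s$ norm at most $2\|f\|_{H^s}$. By Fatou's lemma so does the solution. The second bound in (15) gives Lipschitz dependence in $X^s$ for data bounded in $H^s$.

For suitable $A$ and $R$, condition (16) holds on a neighbourhood of any given datum. If $s>\sigma$, it holds on any given ball of $H^s$, so $T$ depends only on the norm.

*Uniqueness.* Two solutions in $X^\sigma$ with the same datum lie in a common set $\mathcal B$: choose $A$, then $\eta$, then $R$. Restriction to a subinterval does not increase the norms. By (14), the two solutions agree on successive intervals of a fixed small length.

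*Persistence of regularity.* The trajectory of a solution on $I$ is compact in $H^\sigma$, so (16) holds along it with a single choice of $A,\eta,R$. Iterating the $X^s$ bound propagates $H^s$ regularity across $I$, for every $s\geq\sigma$.

This proves the Theorem. ∎

**Remark.** Integrating the square of (5) gives $\int W_N^4\lesssim N^{-2}\log^22N$. If $r\ge4$, then (2) and (8) yield $\|v\|_{L^2_tL^\infty_x}\lesssim N^{d/2-1+\varepsilon}$. So for $r\ge4$, Proposition 5(b) and part (B) of the Theorem hold with $\sigma_M=\frac d2-1$, whatever the factors are.
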